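\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[The Noether Problem for $M_{11}$]{The Noether Problem for the Mathieu group $M_{11}$ in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E08, 13A50; Secondary 12F12, 20D08}
\keywords{Noether Problem, rationality, sporadic groups, Golay code}

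\begin{abstract}
We prove that the Noether Problem for the Mathieu group $M_{11}$ has an affirmative answer over every field of characteristic $3$. This appears to be the first such result for a sporadic simple group over any field. We also show that the invariants of $M_{11}$ on the ternary Golay code form a complete intersection, and write down its two equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group acting linearly and faithfully on a finite-dimensional vector space $U$ over a field $k$. The Noether Problem is to decide whether the fixed field $k(U)^G$ is \emph{rational}, that is, purely transcendental over $k$. Noether~\cite{noether} was interested in permutation representations, because in that case rationality yields a parametrization of the equations with Galois group $G$. The answer can be negative, as Swan~\cite{swan} showed over $\mathbb Q$ and Saltman~\cite{saltman} over $\mathbb C$.

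The case of simple groups, singled out by Bogomolov~\cite{bogomolov}, has been difficult. Maeda~\cite{maeda} settled it for $A_5$, and only very recently did Scavia, Tschinkel and Zhang~\cite{stz} prove rationality for the natural permutation representations of all alternating groups, over all fields. For classical groups over finite fields there is a long series of positive results in the defining characteristic, beginning with Dickson~\cite{dickson}; see Carlisle--Kropholler~\cite{ck} and Kemper--Malle~\cite{kemper-malle}. For the sporadic groups, as far as we know, no positive answer has been obtained over any field, and no generic polynomial has been found.

The closest earlier work concerns special families of equations. Abhyankar and Yie~\cite{abhyankar-yie}, Yie~\cite{yie}, and Conway, McKay and Trojan~\cite{cmt} studied remarkably short polynomials in small characteristic whose Galois groups are Mathieu groups. The idea of recognizing these groups through a Golay code of linear relations among the roots comes from this literature. We will parametrize \emph{all} polynomials of degree $12$ whose roots satisfy the relations of the ternary Golay code.

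Let $\cC\subset\bbF_3^{12}$ be the extended ternary Golay code, with signs chosen so that it contains $\one=(1,\dots,1)$. The permutations of the coordinates which preserve $\cC$ form the group $M_{11}$, in its $3$-transitive action on $12$ points. For a field $k$ of characteristic $3$, set
\[ V=\cC\otimes_{\bbF_3}k\qquad\text{and}\qquad W=V/k\one . \]
These are faithful representations of $M_{11}$ of dimensions $6$ and $5$.

\begin{thm}\label{thm.main}
Let $k$ be a field of characteristic $3$ and let $G=M_{11}$. The following fields are rational over $k$:

\smallskip
(a) $k(\bbP(W))^G$, $k(W)^G$ and $k(V)^G$;

\smallskip
(b) $k(x_1,\dots,x_{12})^G$, where $G$ permutes the variables transitively;

\smallskip
(c) $k(x_g : g\in G)^G$, the invariant field of the regular representation.
\end{thm}

It follows that $M_{11}$ has a generic polynomial with four parameters in characteristic $3$; see Corollary~\ref{cor.generic}. The method is specific to characteristic $3$, and we make no claim about other characteristics or other sporadic groups.

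The proof has three steps. To a point $x\in V$ we attach the polynomial of degree $12$ whose roots are the coordinates of $x$. Its coefficients generate $k(V)^G$ (Section~\ref{sect.golay}). They reduce to eight invariants, and we find two relations among these, of degrees $27$ and $28$ (Section~\ref{sect.relations}). The relations can be checked by hand, because an invariant of degree less than $66$ is determined by its restriction to one hyperplane, where our polynomial comes from a resolvent of a quintic. Finally, the relations exhibit $\bbP(W)/G$ birationally as a family of cubic surfaces over a plane. The fixed points of an involution of $G$ force the generic surface to have three singular points, and this makes it rational (Section~\ref{sect.main}). In Section~\ref{sect.ring}, which is not needed for Theorem~\ref{thm.main}, we show that the same generators and relations present the ring $k[V]^G$.

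\section{Preliminaries on rationality}\label{sect.prelim}

The three lemmas in this section are standard and hold in any characteristic. The first is the no-name lemma, in a form which does not require complete reducibility.

\begin{lem}\label{lem.noname}
Let $U'\to U$ be a surjection of finite-dimensional representations of a finite group $G$ over $k$. If $U$ is faithful, then $k(U')^G$ is purely transcendental over $k(U)^G$.
\end{lem}

\begin{proof}
The group acts on $k(U')=k(U)(t_1,\dots,t_m)$ by semilinear affine substitutions of the $t_i$, so \cite[Theorem 1]{hajja-kang} applies.
\end{proof}

\begin{lem}\label{lem.purity}
Let $k$ be algebraically closed, and let $G\subset\GL(U)$ be a finite group in which no element $g\neq1$ fixes a hyperplane pointwise. Let $U_0\subset U$ be a dense $G$-stable open subset, and $\pi\colon U_0\to\Sigma$ be a finite surjective $G$-invariant morphism to an integral variety with $k(\Sigma)=k(U)^G$. If $x\in U_0(k)$ has a non-trivial stabilizer, then $\Sigma$ is singular at $\pi(x)$.
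\end{lem}

\begin{proof}
Suppose not. After shrinking, we may assume that $\Sigma$ is smooth. The finite birational morphism $U_0/G\to\Sigma$ is then an isomorphism. The action is free outside a subset of codimension $\geq2$, so $\pi$ is \'etale in codimension $1$. By purity of the branch locus \cite[X.3.1]{sga1}, $\pi$ is \'etale, and $d\pi_x$ is injective. If $gx=x$, then $d\pi_x\circ g=d\pi_x$, and thus $g=1$, a contradiction.
\end{proof}

The next lemma belongs to the classical theory of singular cubic surfaces; cf.~\cite{coray-tsfasman}. We include a proof because we need it over an imperfect field.

\begin{lem}\label{lem.cubic}
Let $S\subset\bbP^3$ be a cubic surface over a field $K$. Assume that

\smallskip
(i) for some $K$-plane $\Pi$, the section $\Gamma=S\cap\Pi$ is a geometrically integral curve with infinitely many $K$-points, and $S$ is smooth along $\Gamma$;

\smallskip
(ii) $S$ has a non-smooth closed point whose residue field is a separable cubic extension of $K$.

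\smallskip
\noindent
Then $S$ is rational over $K$.
\end{lem}

\begin{proof}
Since $\Gamma$ is geometrically integral, so is $S$. By (ii), $S$ has three conjugate singular points $P_1,P_2,P_3$ over a separable closure of $K$. None of them lies on $\Pi$. They are not collinear: a line through all three would lie on $S$ and on the quadrics defined by the partial derivatives, and would meet $\Pi$ in a singular point of $S$.

The curve $\Gamma$ meets each plane other than $\Pi$ in a finite set. Choose $P_0\in\Gamma(K)$ outside the plane $P_1P_2P_3$. Take homogeneous coordinates $y_0,\dots,y_3$ with coordinate points $P_0,\dots,P_3$, such that the Galois group fixes $y_0$ and permutes $y_1,y_2,y_3$. The open set $O=\{y_0y_1y_2y_3\neq0\}$ and its involution $\varphi\colon(y_i)\mapsto(y_i^{-1})$ are defined over $K$. An equation $\Psi$ of $S$ has degree $\leq2$ in $y_0$ and degree $\leq1$ in each of $y_1,y_2,y_3$. Hence
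\[ y_0^2y_1y_2y_3\,\Psi(y_0^{-1},y_1^{-1},y_2^{-1},y_3^{-1}) \]
is a quadratic form, and the closure of $\varphi(S\cap O)$ is a plane or a geometrically integral quadric over $K$. No coordinate plane equals $\Pi$, so $\Gamma\cap O$ has a $K$-point. Its image under $\varphi$ is a smooth $K$-point of this plane or quadric, which is therefore rational.
\end{proof}

\section{The ternary Golay code}\label{sect.golay}

From now on $k$ has characteristic $3$. We use the following model of $\cC$. Let $\Omega$ consist of two symbols $\infty,\infty'$ and the ten $2$-element subsets of $\{1,\dots,5\}$. Let $\sigma_i\in\bbF_3^\Omega$ be the characteristic function of
\[ \Omega_i=\{\infty,\infty'\}\cup\{\{i,j\}: j\neq i\},\qquad i=1,\dots,5. \]
Let $\varepsilon\in\bbF_3^\Omega$ take the value $1$ at $\infty$, $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, $\{4,5\}$, $\{1,5\}$, and $-1$ elsewhere. Define $\cC$ as the span of $\sigma_1,\dots,\sigma_5,\varepsilon$.

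These six vectors are independent, and all of their dot products vanish. Thus $\cC=\cC^\perp$, and all weights in $\cC$ are divisible by $3$. Moreover, $\one=-\sum\sigma_i\in\cC$. A word of weight $3$ would be constant on its support, being orthogonal to $\one$. The support contains some $\{i,j\}$, and orthogonality to $\sigma_i$ and $\sigma_j$ forces it to be $\Omega_i\cap\Omega_j=\{\infty,\infty',\{i,j\}\}$. Such a word is not orthogonal to $\varepsilon$. So $\cC$ has minimal weight $6$, and the same is true of $V=\cC\otimes k$.

Up to monomial equivalence there is only one self-dual ternary code of length $12$ and minimal weight $6$, the Golay code~\cite{pless}. Its monomial automorphism group is $2.M_{12}$, and the stabilizer of a word of weight $12$ is $M_{11}$, of order $7920$, acting $3$-transitively on the coordinates; see \cite[Chapter 10]{conway-sloane}. We may therefore identify $G=M_{11}$ with the group of all permutations of $\Omega$ preserving $\cC$.

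For $x\in V$ put
\[ f_x(X)=\prod_{\alpha\in\Omega}(X-x_\alpha)=X^{12}+A_1X^{11}+\dots+A_{12}. \]
Then $A_i\in k[V]^G$ is homogeneous of degree $i$. We also set
\[ H_0=\Big\{\sum\xi_i\sigma_i \;:\; \xi_1+\dots+\xi_5=0\Big\}\subset V. \]
The coordinates of a point of $H_0$ are $0$, $0$ and the ten sums $\xi_i+\xi_j$.

\begin{lem}\label{lem.golay}
(a) $k(V)^G=k(A_1,\dots,A_{12})$.

\smallskip
(b) No element $g\neq1$ of $G$ fixes a hyperplane of $V$ pointwise.

\smallskip
(c) Let $F\in k[V]^G$ have degree $<66$. If $F$ is invariant under the translations $x\mapsto x-t\one$ and vanishes identically on $H_0$, then $F=0$.
\end{lem}

\begin{proof}
The space of linear relations among the functions $x_\alpha$ on $V$ is $V^\perp=V$, which has minimal weight $6$. Hence the equations $x_\alpha=x_{\alpha'}$ define $66$ distinct hyperplanes in $V$. They are permuted transitively by $G$.

(a) The field $k(V)$ is the splitting field of a separable polynomial over $k(A_1,\dots,A_{12})$. An element of the Galois group permutes the roots $x_\alpha$ and preserves their $k$-linear relations. It thus preserves $\cC=V\cap\bbF_3^\Omega$ and lies in $G$.

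(b) The fixed space of $g$ is cut out by the equations $x_\alpha=x_{g\alpha}$. If it is a hyperplane, then $g$ is a transposition. But then $gx-x$ has weight $2$ for some $x\in\cC$, which is impossible.

(c) The hyperplane $x_\infty=x_{\infty'}$ is $H_0\oplus k\one$. So $F$ vanishes on it, and hence on all $66$ hyperplanes.
\end{proof}

Let $\iota$ be the permutation of $\Omega$ which exchanges $\infty$ and $\infty'$, and acts on pairs through the transposition $(4\,5)$. It permutes the $\sigma_i$, and
\[ \iota(\varepsilon)=-\varepsilon-\sigma_1-\sigma_3+\sigma_4+\sigma_5. \]
Thus $\iota\in G$.

\begin{lem}\label{lem.fixed}
Let $h(X)=\prod_{i=1}^4(X-y_i)$, where $y_i\in k$ and $\sum y_i=0$. Then $h(X)^2h(-X)=f_x(X)$ for some $x\in V$ fixed by $\iota$.
\end{lem}

\begin{proof}
Take $\xi=(y_1,y_2,y_3,-y_4,-y_4)$ and $x=\sum\xi_i\sigma_i+y_4\one$. The coordinates of $x$ are the $y_i$, each taken twice, and the $-y_i$.
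\end{proof}

\section{Two relations among the invariants}\label{sect.relations}

Since $V$ is self-dual, contains $\one$ and is stable under coordinatewise cubing, we have $\sum x_\alpha=\sum x_\alpha^2=\sum x_\alpha^4=0$ on $V$. By Newton's identities, $A_1=A_2=A_4=0$. Set $u=A_3$ and $Y=X^3+u$. Then
\begin{equation}\label{e.form}
f_x=Y^4+vY^2+wY+z+X(aY^2+cY+d)+X^2(bY+e),
\end{equation}
where
\begin{equation}\label{e.coeff}
\begin{gathered}
a=A_5,\quad v=A_6,\quad b=A_7,\quad c=A_8+au,\quad w=A_9-u^3+uv,\\
e=A_{10}-bu,\quad d=A_{11}-uA_8+au^2,\quad z=A_{12}-uA_9+u^2v.
\end{gathered}
\end{equation}
The invariants $u,a,v,b,c,w,e,d,z$ have degrees $3,5,6,7,8,9,10,11,12$. The translation $x\mapsto x-t\one$ replaces $f_x(X)$ by $f_x(X+t)$. It fixes $a$, $b$ and $e$, and acts on the others by
\begin{equation}\label{e.translation}
\begin{gathered}
u\mapsto u+t^3,\qquad v\mapsto v+at,\qquad w\mapsto w+ct+bt^2,\\
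c\mapsto c-bt,\qquad d\mapsto d-et,\qquad z\mapsto z+dt+et^2.
\end{gathered}
\end{equation}

\begin{lem}\label{lem.restriction}
For a point of $H_0$ write
\[ g(T)=\prod_{i=1}^5(T-\xi_i)=T^5+pT^3+qT^2+rT+s, \]
and put $m=p^2-r$. Then on $H_0$ we have $a=s-pq$ and
\begin{gather*}
u=q,\qquad v=p^3+pr-q^2,\qquad b=-qr-pa,\qquad c=rm-qa,\\
w=-pqr-ma,\qquad e=-a^2,\qquad d=-qrm,\qquad z=qma-p^3q^2.
\end{gather*}
\end{lem}

\begin{proof}
We work at the generic point of $H_0$. Write $g(T-X)=g_0(T^2)+Tg_1(T^2)$. Then
\[ g_1(U)=U^2+(X^2+p)U-(X^4-qX-r),\qquad g_0(U)-Xg_1(U)=PU+Q, \]
where $P=X^3-pX+q$ and $Q=-pX^3+rX+s$. When $X=\xi_i+\xi_j$, the polynomial $g(T-X)$ has the two roots $T=\pm(\xi_i-\xi_j)$, so $g_0$ and $g_1$ have a common root. Eliminating $U$, we see that the ten sums $\xi_i+\xi_j$ are the roots of $(X^4-qX-r)P^2+(X^2+p)PQ-Q^2$. This polynomial expands to
\begin{align*}
&X^{10}+qX^7+(s-pq)X^5+(p^3+pr-q^2)X^4+(p^2q-qr-ps)X^3\\
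&\qquad+(rm+qs-pq^2)X^2-(q^3+ms)X+(pqs-q^2r-s^2).
\end{align*}
Multiplying by $X^2$ gives $f_x$. Now apply~\eqref{e.coeff}.
\end{proof}

By Lemma~\ref{lem.golay}(c), applied to $e+a^2$, we have $e=-a^2$ on all of $V$. From now on we substitute $e=-a^2$ in \eqref{e.form} and \eqref{e.translation}. Define three polynomials in the remaining eight variables, of weighted degrees $16$, $27$ and $28$:
\begin{align*}
J&=c^2-bw-ad+a^2v,\\
F_{27}&=w^3-c^3u+b^3(u^2+v)-a^3(z+v^2)-dJ+a^2cw+ab^2(c+au),\\
F_{28}&=zJ-cdw+d^2v-a^2w^2-b^4\\
&\qquad+a^2(bd+abv-a^2c)-u(a^5+a^2bc+b^2d).
\end{align*}

\begin{lem}\label{lem.invariance}
The polynomials $ac+bv$, $J$, $F_{27}$ and $F_{28}$ are invariant under the substitution~\eqref{e.translation}.
\end{lem}

\begin{proof}
One checks directly that
\begin{gather*}
I=c^2-bw,\qquad I'=d-av,\qquad N=a^5+a^2bc+b^2d,\\
ac+bv,\qquad bd+abv-a^2c,\qquad w^3-c^3u+b^3u^2
\end{gather*}
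are invariant. Hence so is $J=I-aI'$. The increment of $cw$ is $It-b^2t^3$, and that of $z+v^2$ is $I't$. Since
\[ F_{27}=(w^3-c^3u+b^3u^2)+b^2(ac+bv)-a^3(z+v^2)-dJ+a^2(cw+b^2u), \]
the increment of $F_{27}$ is $a^2(-aI'-J+I)t=0$. The first four terms of $F_{28}$ have the following increments:
\begin{align*}
zJ:&\quad dJt-a^2Jt^2,\\
-cdw:&\quad -(dI+a^2cw)t-a^2It^2+b^2dt^3+a^2b^2t^4,\\
d^2v:&\quad adI't-a^3I't^2+a^5t^3,\\
-a^2w^2:&\quad a^2cwt-a^2It^2+a^2bct^3-a^2b^2t^4.
\end{align*}
Their sum is $Nt^3$, which cancels the increment of $-uN$.
\end{proof}

\begin{prop}\label{prop.relations}
$F_{27}=F_{28}=0$ in $k[V]$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem.golay}(c) and~\ref{lem.invariance}, it is enough to check this on $H_0$. There Lemma~\ref{lem.restriction} gives $c+au=rm$, $u^2+v=p^3+pr$, and
\begin{align*}
J&=r^2(m^2-pq^2)-qr^2a-pra^2,\\
cw&=-pqr^2m+r(pq^2-m^2)a+qma^2.
\end{align*}
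We expand in powers of $a$, listing the contributions in the order in which the terms appear in the definitions. The coefficients of $F_{27}$ are
\begin{align*}
a^0:&\quad -p^3q^3r^3-qr^3m^3-q^3r^3(p^3+pr)+qr^3m(m^2-pq^2),\\
a^1:&\quad -q^2r^3m+q^2r^3m,\\
a^2:&\quad -pqr^2m-pqr^2m-pqr^2m,\\
a^3:&\quad -m^3+q^4-p^3(p^3+pr)+p^3q^2-v^2+r(pq^2-m^2)+p^2rm,\\
a^4:&\quad -qm+qm.
\end{align*}
The coefficients of $F_{28}$ are
\begin{align*}
a^0:&\quad q^2r^2\big[-p^3(m^2-pq^2)-prm^2+m^2v-q^2r^2+q^2rm\big],\\
a^1:&\quad qr^2\big[m(m^2-pq^2)+p^3q^2+m(pq^2-m^2)-pq^2r-pq^2m\big],\\
a^2:&\quad q^2r\big[(p^4-rm)+m^2-p^2r+rm+(rm+p^2m)\big],\\
a^3:&\quad qr\big[-pm+pm-p^3+(pm-v)+(pm-q^2)\big],\\
a^4:&\quad -m^2-p^4-(pv+rm)-pq^2,\\
a^5:&\quad q-q.
\end{align*}
Each of these vanishes in characteristic $3$, because $m+r=p^2$ and $v=p^3+pr-q^2$. For example, the coefficient of $a^3$ in $F_{27}$ and the constant term of $F_{28}$ reduce to $p^2$ and $q^4r^2$, respectively, times
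\[ p^4-m^2-r^2+rm=3rm=0. \qedhere \]
\end{proof}

\section{The Noether Problem for $M_{11}$}\label{sect.main}

Let $\Sigma\subset\bbA^8$ be the subscheme $F_{27}=F_{28}=0$. By Proposition~\ref{prop.relations} we have a $G$-invariant morphism
\[ \pi=(u,a,v,b,c,w,d,z)\colon V\to\Sigma. \]
It is finite, since the coordinates of $x$ are roots of the monic polynomial~\eqref{e.form}. The group $\Aff=\bbG_a\rtimes\bbG_m$ acts on $V$ by translations along $\one$ and by scaling, and this action commutes with $G$. It also acts on $\Sigma$, through~\eqref{e.translation} and the grading, and $\pi$ is equivariant.

Let $\Sigma_0\subset\Sigma$ be the open subscheme $aJ\neq0$. Translation by $t$ adds $t$ to $v/a$, while $J/a^3$ is translation invariant and has degree $1$. The action therefore gives an isomorphism
\begin{equation}\label{e.slice}
\Aff\times Z\simeq\Sigma_0,\qquad\text{where}\quad Z=\Sigma_0\cap\{v=0,\ J=a^3\}.
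\end{equation}

On $Z$ write $b=a\beta$, $c=a\gamma$, $d=a\delta$ and $w=a\omega$. The three equations $J=a^3$, $F_{27}=0$ and $F_{28}=0$ become
\begin{align*}
\delta&=\gamma^2-\beta\omega-a,\\
z&=\omega^3-\gamma^3u+\beta^3u^2-a\delta+a\gamma\omega+a\beta^2(\gamma+u),\\
0&=z-\gamma\delta\omega-a\omega^2-a\beta^4+a\beta\delta-a^2\gamma-u(a^2+a\beta\gamma+\beta^2\delta).
\end{align*}
The first two eliminate $\delta$ and $z$. Thus $Z$ is the locus $\Phi=0$, $a\neq0$ in the affine space with coordinates $\beta,\gamma,a,u,\omega$, where
\begin{equation}\label{e.Phi}
\begin{split}
\Phi={}&\omega^3-a\omega^2-a^2u+\beta^3u^2-\gamma^3u-\gamma a^2\\
&+(a-\delta)(\gamma\omega+\beta^2u)+(\beta-1)a\delta+a\beta(\beta\gamma-\beta^3-\gamma u)
\end{split}
\end{equation}
and $\delta$ stands for $\gamma^2-\beta\omega-a$. As a polynomial in $a,u,\omega$ over $k[\beta,\gamma]$, $\Phi$ has degree $3$, with leading form
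\[ \Phi_3=\omega^3-a\omega^2-a^2u. \]
Let $S\subset\bbP^3$ be the cubic surface over $K=k(\beta,\gamma)$ defined by its homogenization.

\begin{lem}\label{lem.field}
The schemes $Z$ and $\Sigma_0$ are geometrically integral, and
\[ k(V)^G=k(\Sigma_0),\qquad k(\bbP(W))^G=k(Z)=K(S). \]
\end{lem}

\begin{proof}
The form $\Phi_3$ is linear in $u$ with coprime coefficients, so it is absolutely irreducible. Hence $\Phi$ is irreducible over $\overline k(\beta,\gamma)$. As it is monic in $\omega$, it is irreducible over $\overline k$. So $Z$ is geometrically integral of dimension $4$, with function field $K(S)$. By~\eqref{e.slice}, $\Sigma_0$ is geometrically integral of dimension $6$.

The formulas for $a$ and $J$ on $H_0$ show that $\pi^{-1}(\Sigma_0)$ is non-empty. Being finite, $\pi$ maps it onto $\Sigma_0$. Lemma~\ref{lem.golay}(a) now gives $k(V)^G=k(\Sigma_0)$. The quotient of $V\setminus k\one$ by the algebraic group $\Aff$ is $\bbP(W)$, so taking $\Aff$-invariants gives $k(\bbP(W))^G=k(Z)$.
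\end{proof}

\begin{lem}\label{lem.nodes}
The surface $S$ has a non-smooth closed point whose residue field is a separable cubic extension of $K$.
\end{lem}

\begin{proof}
Let $L=k(p,q)$, where $p,q$ are independent variables. Put $E=X^4+pX^2+q$ and $h=E+qX$. By Lemma~\ref{lem.fixed}, there is a point $x\in V(\overline L)$, fixed by $\iota$, with
\[ f_x=h(X)^2h(-X)=E^3+qXE^2-q^2X^2E-q^3X^3. \]
Then $\pi(x)\in\Sigma(L)$, and \eqref{e.coeff} gives
\begin{gather*}
u=q,\qquad a=-pq,\qquad v=p^3-q^2,\qquad b=q(p^2-q),\\
c=pq^2,\qquad w=pq(p^2-q),\qquad d=q^3.
\end{gather*}
It follows that $J=-p^3q^3=a^3\neq0$. So the translate of $\pi(x)$ by $t=-v/a$ is a point $P\in Z(L)$. By Lemmas~\ref{lem.golay}(b) and~\ref{lem.field}, we may apply Lemma~\ref{lem.purity} over $\overline L$. It shows that $\Sigma_0$ is not smooth at $\pi(x)$. By~\eqref{e.slice}, $Z$ is not smooth at $P$. In other words, $\Phi$ and its five partial derivatives vanish at $P$.

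The coordinates $a$, $\beta$, $\gamma$ of $P$ are the values at $\pi(x)$ of the translation invariant functions $a$, $b/a$, $(ac+bv)/a^2$. Thus
\[ a=-pq,\qquad \beta=\frac qp-p,\qquad \gamma=-q+\beta\Big(\frac qp-\frac{p^2}q\Big). \]
Set $n=q/p$. Then $p=n-\beta$ and $q=n(n-\beta)$, so $L=k(\beta,n)$, and
\[ \gamma=-\frac{n^3+\beta n^2+\beta n-\beta^2}{n}. \]
This is a rational function of degree $3$ in $n$ over $k(\beta)$. Hence $\beta$ and $\gamma$ are algebraically independent in $L$, and $L=K(n)$ has degree $3$ over $K$. The minimal polynomial of $n$ is
\[ T^3+\beta T^2+(\beta+\gamma)T-\beta^2, \]
which is separable. Finally,
\[ a=-n(n-\beta)^2=(\beta+\gamma-\beta^2)n-\beta^2, \]
so the coordinates of $P$ generate $L$ over $K$. Therefore $P$ defines a non-smooth closed point of $S$ with residue field $L$.
\end{proof}

\begin{prop}\label{prop.S}
The surface $S$ is rational over $K$.
\end{prop}

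\begin{proof}
We apply Lemma~\ref{lem.cubic}, with $\Pi$ the plane at infinity. Condition (ii) is Lemma~\ref{lem.nodes}. The curve $\Gamma=\{\Phi_3=0\}$ is geometrically integral and contains the points $(a:u:\omega)=(1:\lambda^3-\lambda^2:\lambda)$ for all $\lambda\in K$. Its only singular point is $(0:1:0)$. The surface $S$ is smooth there too, because the coefficient of $u^2$ in~\eqref{e.Phi} is $\beta^3\neq0$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
(a) By Lemma~\ref{lem.field} and Proposition~\ref{prop.S}, $k(\bbP(W))^G$ is rational over $K=k(\beta,\gamma)$, and hence over $k$. We have $k(W)=k(\bbP(W))(J/a^3)$ and $k(V)=k(W)(v/a)$. Both adjoined elements are $G$-invariant, so $k(W)^G$ and $k(V)^G$ are rational as well.

(b) Since $V$ is self-dual as a code, the permutation representation $k^\Omega$ has the faithful quotient $k^\Omega/V\simeq V^*$. Three applications of Lemma~\ref{lem.noname} give
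\[ k(k^\Omega)^G\simeq k(V^*)^G(t_1,\dots,t_6)\simeq k(V^*\oplus V)^G\simeq k(V)^G(t_1,\dots,t_6). \]
The last field is rational by (a).

(c) The regular representation surjects onto $k^\Omega$, because $G$ is transitive on $\Omega$. Now use (b) and Lemma~\ref{lem.noname}.
\end{proof}

The passage from rationality to a generic polynomial is well known; cf.~\cite{kemper-mattig}. In our case it gives the following.

\begin{cor}\label{cor.generic}
There is a polynomial $f\in\bbF_3(t_1,t_2,t_3,t_4)[X]$ of degree $12$, with Galois group $M_{11}$, such that every $M_{11}$-Galois extension of an infinite field $k$ of characteristic $3$ is the splitting field of a specialization of $f$ at a point of $k^4$.
\end{cor}

\begin{proof}
Write $\bbF_3(Z)=\bbF_3(t_1,\dots,t_4)$, and let $f$ be the polynomial~\eqref{e.form} at the generic point of $Z$. Its splitting field is $\bbF_3(\bbP(W))$, so its Galois group is $G$.

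Let $k'/k$ be a $G$-Galois extension. By Galois descent, the points $x\in V\otimes_kk'$ on which the Galois action of $G$ agrees with the permutation action form a $k$-structure on $V\otimes_kk'$. As $k$ is infinite, they are Zariski dense. For a general such $x$, the coordinates are distinct and generate $k'$, and $\pi(x)\in\Sigma_0(k)$. By~\eqref{e.slice}, an element of $\Aff(k)$ carries $\pi(x)$ to a $k$-point in the open subset of $Z$ on which $t_1,\dots,t_4$ are coordinates. This does not change the splitting field.
\end{proof}

\section{The ring of invariants}\label{sect.ring}

So far we have used the two relations only on the open set $aJ\neq0$. They are in fact a complete set of relations for the ring of invariants.

\begin{thm}\label{thm.ring}
For every field $k$ of characteristic $3$,
\[ k[V]^{M_{11}}\simeq k[u,a,v,b,c,w,d,z]/(F_{27},F_{28}). \]
In particular, this ring is a complete intersection.
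\end{thm}

\begin{proof}
Denote the right hand side by $R$, and put $B=k[V]$ and $A=B^G$. The polynomial $F_{27}$ is irreducible, because it is linear in $z$ with leading coefficient $-a^3$ and is not divisible by $a$. It does not divide $F_{28}$, as there is no variable of degree $1$. So $R$ is a graded complete intersection of dimension $6$.

We first show that $R\to A$ is injective. The coefficient of $(1-t)^{-6}$ in the expansion of the Hilbert series of $R$ at $t=1$ is
\[ \frac{27\cdot28}{3\cdot5\cdot6\cdot7\cdot8\cdot9\cdot11\cdot12}=\frac1{7920}=\frac1{|G|}. \]
By Lemma~\ref{lem.golay}(a), $B$ is a finite graded module of rank $|G|$ over the image of $R$. The corresponding coefficient for this image is thus also $1/|G|$. It follows that the kernel of $R\to A$ has support of dimension $<6$. Since $R$ is Cohen--Macaulay, the kernel is zero. Hence $R\subset A$ is a finite extension of domains with the same fraction field.

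The graded canonical modules of $R$ and $B$ are $R(27+28-61)=R(-6)$ and $B(-6)$. By duality for the finite extension $R\subset B$ \cite[\S3.6]{bruns-herzog}, $\Hom_R(B,R)\simeq B$ as graded modules. So there is a non-zero $R$-linear map $\theta\colon B\to R$ of degree $0$. Passing to fraction fields, we can write $\theta(y)=\Tr(hy)$ for some $h\in k(V)$, where $\Tr=\sum_{g\in G}g$. By Lemma~\ref{lem.golay}(b), $A\subset B$ is \'etale in codimension $1$. As $\Tr(hB)\subset A$, this forces $h\in B$. Since $\theta$ has degree $0$, $h$ is a non-zero constant. We conclude that $\Tr(B)\subset R$.

Let $\mathfrak p$ be a prime of $R$ of height $1$. The extension $A_{\mathfrak p}\subset B_{\mathfrak p}$ is \'etale, so its trace is surjective. Thus $A_{\mathfrak p}=\Tr(B_{\mathfrak p})\subset R_{\mathfrak p}$. A Cohen--Macaulay domain is the intersection of its localizations at primes of height $1$, and therefore $A=R$.
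\end{proof}

\end{document}
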